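# Agler decompositions as conservation laws: a short proof of the minimal functional-model theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, Kaliuzhnyi-Verbovetskyi, Sadosky and Vinnikov showed how a minimal augmented Agler decomposition produces the colligation geometry inside the de Branges–Rovnyak scattering model. We give a short, self-contained proof by summing a conservation law for positive operators over $\mathbb Z^d$. The theorem as printed is false for certain sublattices. We prove each of its two assertions for exactly the sublattices where it is true, and give a corrected decomposition valid for all of them.

## 1. Background and results

Agler [2] characterized the transfer functions of unitary Givone–Roesser colligations by a kernel decomposition. Its augmented form is due to Ball and Trent [6]. Ball, Sadosky and Vinnikov [4, 5] characterized the same functions by the geometry of a scattering system. The main theorem of [1], Theorem 5.9, links the two descriptions directly. All references to [1] are to its arXiv version.

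The proof in [1] is the only one I know. It combines three ingredients:

- a calculus of formal multipliers;
- a regularized, block-by-block kernel computation (Proposition 5.3);
- the structure theorem of [5], which rests on the trajectory spaces of [4].

The related papers [7, 8] decompose the same model but do not prove this theorem. The proof below uses none of these ingredients.

### The model

Let $\mathcal E,\mathcal E_*$ be separable Hilbert spaces, and let $S:\mathbb D^d\to\mathcal L(\mathcal E,\mathcal E_*)$ be holomorphic and contractive. Order $\mathbb Z^d$ coordinatewise, write $e_k$ for its basis vectors, and put $\sigma(n)=n_1+\dots+n_d$.

The de Branges–Rovnyak space $\mathcal K$ is the range of $W^{1/2}$, with the range norm, where
$$W=\begin{bmatrix}I&S\\S^*&I\end{bmatrix}\quad\text{on }L^2(\mathbb T^d,\mathcal E_*\oplus\mathcal E).$$
Thus $\langle x,Wx'\rangle_{\mathcal K}=\langle x,x'\rangle_{L^2}$. Multiplication by $z_k$ is a unitary $U_k$ on $\mathcal K$. Put
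$$\mathcal F=\{(Su,u):u\in\mathcal E\},\qquad \mathcal F_*=\{(y,S^*y):y\in\mathcal E_*\}.$$
The inner product formula shows that the spaces $U^a\mathcal F$ are mutually orthogonal copies of $\mathcal E$, and the $U^a\mathcal F_*$ are mutually orthogonal copies of $\mathcal E_*$. The projections of $(f,g)$ onto them correspond to the Fourier coefficients $g_a$ and $f_a$. Also $U^a\mathcal F\perp U^b\mathcal F_*$ unless $a\le b$.

An *upper set* (a "shift-invariant sublattice" in [1]) is a set $\Omega\subset\mathbb Z^d$ with $\Omega+e_k\subset\Omega$ for all $k$. Put
$$\partial_k\Omega=\Omega\setminus(\Omega+e_k),\qquad 
\mathcal V^\Omega=\mathcal K\ominus\Big(\bigoplus_{n\in\Omega}U^n\mathcal F\oplus\bigoplus_{n\notin\Omega}U^n\mathcal F_*\Big),$$
and let $\Pi_\Omega$ be the projection onto $\mathcal V^\Omega$.

### Kernels and minimality

A *kernel* is a matrix $(K_{ab})_{a,b\in\mathbb Z^d}$ of operators on $\mathcal E_*\oplus\mathcal E$, written as the formal series $K=\sum K_{ab}z^aw^{-b}$. If the matrix is positive semidefinite, $\mathcal H(K)$ denotes its reproducing kernel Hilbert space, with elements written as Laurent series. We write $K(n)=z^nw^{-n}K$, and use the convention $(w^n)^*=w^{-n}$. A summable family of positive kernels $K_\alpha$ has *no overlap* if the sum map is injective on the external direct sum $\bigoplus\mathcal H(K_\alpha)$.

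An *augmented Agler decomposition* consists of kernels $K_k=H_k(z)H_k(w)^*$ such that
$$\sum_{k=1}^d\big(K_k-K_k(e_k)\big)=
\begin{bmatrix}I-S(z)S(w)^*&S(w)-S(z)\\S(z)^*-S(w)^*&S(z)^*S(w)-I\end{bmatrix}.\tag{1}$$
Here the $\mathcal E_*$-component of $H_k$ has only exponents $a\ge0$, and its $\mathcal E$-component has only exponents $a\le-e_k$.

We will prove that the coefficientwise strong limits $K_k^\pm=\lim_{t\to\pm\infty}K_k(te_k)$ exist. Following [1, Definition 5.8], call the decomposition *$\Omega$-minimal* if both of the following hold.

- **(M1)** Neither $(K_k)_k$ nor $(K_k(e_k))_k$ has overlap.
- **(M2)** The following kernels, for $k=1,\dots,d$, add up without overlap to the reproducing kernel of $\mathcal V^\Omega$: $K_k(n)$ for each $n\in\partial_k\Omega$; $K_k^-(n)$ for each line $n+\mathbb Ze_k\subset\Omega$; and $K_k^+(n)$ for each line $n+\mathbb Ze_k\subset\Omega^c$.

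Put $\mathcal L_k=\mathcal H(K_k)$ and $\mathcal M_k^\pm=\mathcal H(K_k^\pm)$. The *colligation geometry* for $\Omega$ means that these spaces sit isometrically in $\mathcal K$ and have the following four properties.

**(OD)** With one summand for each line,
$$\mathcal V^\Omega=\bigoplus_{k=1}^d\Big(\bigoplus_{n\in\partial_k\Omega}U^n\mathcal L_k\ \oplus\bigoplus_{n+\mathbb Ze_k\subset\Omega}U^n\mathcal M_k^-\ \oplus\bigoplus_{n+\mathbb Ze_k\subset\Omega^c}U^n\mathcal M_k^+\Big).$$

**(CDP)** $\ \bigoplus_k\mathcal L_k\oplus\mathcal F=\bigoplus_kU_k\mathcal L_k\oplus\mathcal F_*$.

**(SL)** $\ P_{U_k^t\mathcal L_k}\to P_{\mathcal M_k^\pm}$ strongly as $t\to\pm\infty$. In particular, $\mathcal M_k^\pm$ reduces $U_k$.

**(R)** For $h=(f,g)\in\mathcal L_j$ and $u\in\mathcal E$, the formulas
$$A_{ij}h=P_{\mathcal L_i}z_i^{-1}h,\quad B_iu=P_{\mathcal L_i}z_i^{-1}(Su,u),\quad C_jh=f_0,\quad D=S(0)$$
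define a unitary $\mathbf U=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$. Moreover $S(z)=D+C(I-ZA)^{-1}ZB$, where $Z=\bigoplus z_kI_{\mathcal L_k}$.

### Results

Theorem 5.9 of [1] asserts that $\Omega$-minimality implies the colligation geometry, and that it is independent of $\Omega$. Both assertions need a restriction.

Call $\Omega$ *nondegenerate* if $\partial_k\Omega=\emptyset$ for at most one $k$. Call it *plane-cutting* if every plane $n+\mathbb Ze_j+\mathbb Ze_k$ with $j\ne k$ meets both $\Omega$ and $\Omega^c$. Plane-cutting sets are nondegenerate. They include $\{\sigma\ge0\}$, all upper sets when $d=1$, and all except $\emptyset$ and $\mathbb Z^2$ when $d=2$. The orthant $\mathbb Z_+^d$ is always nondegenerate.

**Theorem 1** (sharp form of [1, Theorem 5.9]).

(a) *For nondegenerate $\Omega$, $\Omega$-minimality implies the colligation geometry.*

(b) *$\Omega$-minimality is the same condition for all plane-cutting $\Omega$.*

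(c) *Assertion (a) fails for every degenerate $\Omega$. For every $\Omega$ that is not plane-cutting, some decomposition is minimal for $\{\sigma\ge0\}$ but not for $\Omega$.*

We deduce this from a statement about all upper sets. Let $\pi_a(f,g)=(f_a,g_a)$. For an operator $T$ on $\mathcal K$, define
$$[T]_{ab}=\pi_aT\pi_b^*,\qquad T(n)=U^nTU^{-n}.$$
Then $[T(n)]=[T](n)$, and the kernel of a projection is the reproducing kernel of its range. A *flat* is a set $n+\sum_{j\in J}\mathbb Ze_j$ with $J\neq\emptyset$.

**Theorem 2.** *For every augmented Agler decomposition there are operators $0\le Q_k\le I$ with $[Q_k]=K_k$. The strong limits $Q_k^\pm=\lim_{t\to\pm\infty}Q_k(te_k)$ exist, and the following hold.*

(i) *There are positive operators $R_\pm(\Lambda)$, indexed by flats, with $R_\pm(n+\mathbb Ze_k)=Q_k^\pm(n)$, such that for every upper set $\Omega$*
$$\Pi_\Omega=\sum_k\sum_{n\in\partial_k\Omega}Q_k(n)+\sum_{\Lambda\subset\Omega}R_-(\Lambda)+\sum_{\Lambda\subset\Omega^c}R_+(\Lambda).\tag{2}$$

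(ii) *Suppose all $Q_k$ are projections. Then, for every $\Omega$, the terms of (2) are mutually orthogonal projections. Also $\mathcal L_k=\operatorname{ran}Q_k$ and $\mathcal M_k^\pm=\operatorname{ran}Q_k^\pm$ isometrically, and (M1), (CDP), (SL) and (R) hold.*

(iii) *If the kernels of the terms of (2) have no overlap for one nondegenerate $\Omega$, then all $Q_k$ are projections.*

All operator sums converge strongly.

*Proof of Theorem 1(a),(b).* The kernels in (M2) are those of the terms of (2), with the flats of dimension at least two omitted. If (M2) holds, the omitted positive terms vanish. Then (iii) and (ii) give (a).

If $\Omega$ is plane-cutting, nothing is omitted. By (ii) and (iii), $\Omega$-minimality then says exactly that all $Q_k$ are projections. This gives (b). ∎

What is new is the direct proof, the higher-dimensional terms in (2), and the exact range of validity. The summation in Step 2 is an operator version of the energy balance in [4]. The use of the half-space $\{\sigma\ge0\}$ goes back to [9] and [5]. A related projection criterion appears in [1, Proposition 6.10], where it is deduced from Theorem 5.9.

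## 2. Proof of Theorem 2

The span $\mathcal D$ of the spaces $\operatorname{ran}\pi_a^*=U^a\mathcal F_*+U^a\mathcal F$ is dense in $\mathcal K$. Hence $[T]$ determines $T$. We will repeatedly use the fact that projections whose sum is at most $I$ are mutually orthogonal.

The following lemma is standard. Part (a) goes back to Aronszajn [3], and part (b) is the usual Naimark dilation argument.

**Lemma 3.**

(a) *If $0\le K\le[I]$, then $K=[T]$ for some $0\le T\le I$, and $\mathcal H(K)=\operatorname{ran}T^{1/2}$ with the range norm.*

(b) *If positive operators $T_\alpha$ add up to a projection $\Pi$, then the kernels $[T_\alpha]$ have no overlap if and only if every $T_\alpha$ is a projection.*

*Proof.* (a) The prescription $(\pi_b^*v,\pi_a^*v')\mapsto\langle K_{ab}v,v'\rangle$ defines a positive form on $\mathcal D$ dominated by the inner product. Let $T$ represent it. The factorization $K_{ab}=(\pi_aT^{1/2})(\pi_bT^{1/2})^*$ identifies $\mathcal H(K)$.

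(b) The map $Yx=(T_\alpha^{1/2}x)_\alpha$ is an isometry from $\operatorname{ran}\Pi$ into $\bigoplus\overline{\operatorname{ran}}\,T_\alpha$. By (a), $Y^*$ is unitarily identified with the sum map. If it is injective, then $YY^*=I$. The diagonal entries of this identity say that $T_\alpha=I$ on $\overline{\operatorname{ran}}\,T_\alpha$. Conversely, projections with sum $\Pi$ have orthogonal ranges, so there is no overlap. ∎

### Step 1. The conservation law

Let $P,P_*$ be the projections onto $\mathcal F,\mathcal F_*$. For $X\subset\mathbb Z^d$ put $P(X)=\sum_{n\in X}P(n)$, and define $P_*(X)$ likewise. We have
$$[P]=\begin{bmatrix}S(z)\\I\end{bmatrix}\begin{bmatrix}S(w)^*&I\end{bmatrix},\qquad [P_*]=\begin{bmatrix}I\\S(z)^*\end{bmatrix}\begin{bmatrix}I&S(w)\end{bmatrix}.$$
So the translates of (1) read
$$\sum_k\big(K_k(n)-K_k(n+e_k)\big)=[P_*(n)-P(n)].\tag{3}$$

Call the $\mathcal E_*$- and $\mathcal E$-components of row $a$ of a kernel its *output row* and *input row* at $a$. The kernels $K_k(n)$, $[P(n)]$ and $[P_*(n)]$ share the following support property:
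$$\text{the output row at $a$ is $0$ unless } n\le a;\qquad \text{the input row at $a$ is $0$ unless } n\ge a.\tag{4}$$

Let $\Omega_0=\{\sigma\ge0\}$. We claim that
$$\sum_{\sigma(n)=0}\sum_kK_k(n)=[\Pi_{\Omega_0}].\tag{5}$$
In an output row, sum (3) over $\Omega_0$. By (4), only finitely many terms are nonzero. Telescoping shows that in this row the left side of (5) agrees with the kernel of
$$P_*(\Omega_0)-P(\Omega_0)=\Pi_{\Omega_0}-\big(I-P_*(\mathbb Z^d)\big).$$
The operator $I-P_*(\mathbb Z^d)$ contributes nothing to output rows, since its range consists of pairs $(0,g)$.

In an input row, sum (3) over $\Omega_0^c$ instead. The sum is again finite. The left side of (5) now agrees with the kernel of
$$P(\Omega_0^c)-P_*(\Omega_0^c)=\Pi_{\Omega_0}-\big(I-P(\mathbb Z^d)\big),$$
and $I-P(\mathbb Z^d)$ contributes nothing to input rows. This proves (5).

In particular $K_k\le[I]$, so Lemma 3 provides $Q_k$. Equation (3) becomes the conservation law
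$$\boxed{\ \sum_kQ_k(n)+P(n)=\sum_kQ_k(n+e_k)+P_*(n).\ }\tag{6}$$
One may picture $Q_k(n)$ as the flow along the edge from $n-e_k$ to $n$. Put
$$G_s(X)=\sum_{n\in X,\ \sigma(n)=s}\ \sum_kQ_k(n).$$
The translates of (5) show that these series converge and that
$$G_s(\mathbb Z^d)+P(\{\sigma\ge s\})+P_*(\{\sigma<s\})=I.\tag{7}$$

### Step 2. Summing over an upper set

Sum (6) over $X=\Omega\cap\{s\le\sigma<t\}$. All series converge by (7). Since $\Omega+e_k=\Omega\setminus\partial_k\Omega$, cancellation leaves
$$G_s(\Omega)+\sum_k\sum_{\substack{n\in\partial_k\Omega\\ s<\sigma(n)\le t}}Q_k(n)+P(X)=G_t(\Omega)+P_*(X).$$
The right side is at most $2I$, so $\Phi(\Omega)=\sum_k\sum_{n\in\partial_k\Omega}Q_k(n)$ converges. Fixing one of $s,t$ and moving the other shows that the strong limits $G_\pm(\Omega)=\lim_{s\to\pm\infty}G_s(\Omega)$ exist. They satisfy
$$G_-(\Omega)+\Phi(\Omega)+P(\Omega)=G_+(\Omega)+P_*(\Omega).$$

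The limits $G_\pm(X)$ therefore exist whenever $1_X$ is a linear combination of indicators of upper sets. This covers $\Omega^c$ and all products of intervals, bounded or not. Letting $s\to+\infty$ in (7) gives $G_+(\mathbb Z^d)+P_*(\mathbb Z^d)=I$. Hence
$$\Pi_\Omega=\Phi(\Omega)+G_-(\Omega)+G_+(\Omega^c).\tag{8}$$

### Step 3. The terms at infinity: proof of (i)

For a flat $\Lambda$ with direction set $J$, put
$$\Lambda_\pm^r=\{n\in\Lambda:\ \pm n_j\ge r\text{ for }j\in J\},\qquad R_\pm(\Lambda)=\lim_{r\to\infty}G_\pm(\Lambda_\pm^r).$$
This is a decreasing limit of positive operators, so it exists strongly.

For a line $\Lambda=n+\mathbb Ze_k$, the definition gives $R_\pm(\Lambda)=\lim_{t\to\pm\infty}\sum_jQ_j(n+te_k)$. For $j\ne k$, the operators $Q_j(n+te_k)$ are distinct terms of the convergent series $\Phi(\{m:m_j\ge n_j\})$, so they tend strongly to zero. Thus $Q_k^\pm$ exists and $R_\pm(\Lambda)=Q_k^\pm(n)$.

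It follows that $K_k^\pm=[Q_k^\pm]$ exists. By (4) and selfadjointness, $K_k^-$ is supported in its upper left block and $K_k^+$ in its lower right block, as in [1].

By (8), it remains to prove
$$G_-(\Omega)=\sum_{\Lambda\subset\Omega}R_-(\Lambda),\qquad G_+(\Omega^c)=\sum_{\Lambda\subset\Omega^c}R_+(\Lambda).\tag{9}$$
We prove the first identity. The second has the same proof with the order on $\mathbb Z^d$ reversed.

Each point $\xi$ of the countable space $(\mathbb Z\cup\{-\infty\})^d$ labels the set
$$\Lambda_\xi=\{n\in\mathbb Z^d:n_j=\xi_j\text{ whenever $\xi_j$ is finite}\}.$$
The points outside $\mathbb Z^d$ label each flat exactly once. The sets
$$N_r(\xi)=\{\eta:\ \eta_j=\xi_j\text{ if $\xi_j$ is finite, and }\eta_j\le-r\text{ otherwise}\}$$
form a base of clopen neighborhoods of $\xi$.

The set $\widehat\Omega=\{\xi:\Lambda_\xi\subset\Omega\}$ is clopen. Indeed, if $\xi\in\widehat\Omega$, then $N_r(\xi)\subset\widehat\Omega$. If instead there is $p\in\Lambda_\xi\setminus\Omega$, then for large $r$ every $\eta\in N_r(\xi)$ satisfies $\eta\le p$, and so $\eta\notin\widehat\Omega$.

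Fix $x\in\mathcal D$, a combination of vectors $\pi_a^*v$ with $a\in[-M,M]^d$. By (7), the positive measures
$$\mu_s=\sum_{\sigma(n)=s}\sum_k\langle Q_k(n)x,x\rangle\,\delta_n$$
have mass at most $\|x\|^2$. By (4), for $s<-dM$ they are supported in the compact set $[-\infty,M]^d$. Let $\mu$ be a weak-$*$ subsequential limit as $s\to-\infty$.

Masses of clopen sets pass to the limit. Therefore $\mu$ vanishes on $\mathbb Z^d$, and
$$\mu(\widehat\Omega)=\langle G_-(\Omega)x,x\rangle,\qquad \mu(\{\xi\})=\lim_r\mu(N_r(\xi))=\langle R_-(\Lambda_\xi)x,x\rangle\quad(\xi\notin\mathbb Z^d).$$
A measure on a countable space is the sum of its atoms. So the first identity in (9) holds for quadratic forms on $\mathcal D$. By positivity and density, it holds as a strongly convergent operator sum. This proves (i).

### Step 4. Proof of (ii)

Suppose all $Q_k$ are projections. By (7), the $Q_k(n)$ on one level $\sigma(n)=s$ are mutually orthogonal. So each $G_s(X)$ is a projection. Strong limits of projections are projections, so each $R_\pm(\Lambda)$ is one too. The terms of (2) are thus projections with sum at most $I$, and are mutually orthogonal.

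Lemma 3(a) identifies $\mathcal L_k$ and $\mathcal M_k^\pm$ with the ranges of $Q_k$ and $Q_k^\pm$. Property (SL) is now the definition of $Q_k^\pm$. By (7) with $s=0$ and $s=1$, each side of (6) at $n=0$ is a sum of mutually orthogonal projections. This gives (CDP) and (M1).

For $h=(h_k)\in\bigoplus\mathcal L_k$, put
$$\Gamma(h,u)=\sum_kh_k+(Su,u),\qquad \Gamma'(h,y)=\sum_kz_kh_k+(y,S^*y).\tag{10}$$
By (CDP), these are unitaries onto the same space. So $\mathbf U=\Gamma'^*\Gamma$ is unitary, and its entries are those listed in (R).

The first component of $\sum h_k$ lies in $H^2$ by (4). Let $O(z)h$ be its value at $z\in\mathbb D^d$. The first component of $\Gamma=\Gamma'\mathbf U$ gives
$$O(z)=O(z)ZA+C,\qquad S(z)=O(z)ZB+D.$$
Eliminating $O(z)$ proves (R).

### Step 5. Proof of (iii)

By Lemma 3(b), all terms of (2) are projections. So $Q_j$ is a projection whenever $\partial_j\Omega\ne\emptyset$. If $d=1$, then $Q_1$ is always a projection, by (5).

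It remains to treat the case where $d\ge2$ and $\partial_k\Omega=\emptyset$ for exactly one $k$. Then $\Omega^c$ is a nonempty union of lines in direction $e_k$, so $Q_k^+$ is a projection. Summing (6) over $n=te_k$, $t\ge0$, gives
$$Q_k+\sum_{t\ge0}\Big(P(te_k)+\sum_{j\ne k}Q_j(te_k)\Big)=Q_k^++\sum_{t\ge0}\Big(P_*(te_k)+\sum_{j\ne k}Q_j(te_k+e_j)\Big).$$
Apply (2) to $\Omega'=\{n:n_j>0\text{ for some }j\ne k\}$. It shows that the right side is at most $\Pi_{\Omega'}+P_*(\Omega'^c)\le I$.

The right side and the series on the left are therefore sums of projections bounded by $I$, so both are projections. Their difference $Q_k$ is positive, and hence is a projection. This completes the proof of Theorem 2. ∎

## 3. Sharpness: proof of Theorem 1(c)

**Example A: flow escaping diagonally.** Suppose $\Omega$ is not plane-cutting. After renumbering, some plane $\Lambda=n+\mathbb Ze_1+\mathbb Ze_2$ lies in $\Omega$ or in $\Omega^c$.

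Take the scalar function $S=0$, so that $\mathcal K=L^2\oplus L^2$. With $x_k=z_kw_k^{-1}$, put
$$K_1=\begin{bmatrix}\sum_{t\ge0}(x_1x_2)^t&0\\0&\sum_{t<0}(x_1x_2)^t\end{bmatrix},\qquad K_2=x_1K_1,\qquad K_j=0\quad(j\ge3).$$
The support conditions hold. So does (1), because
$$(1-x_1)K_1+(1-x_2)K_2=(1-x_1x_2)K_1=\operatorname{diag}(1,-1).$$
Each $Q_k$ projects onto a span of monomials. The decomposition is therefore minimal for $\{\sigma\ge0\}$. Each coefficient of $K_k(te_k)$ vanishes for large $|t|$, so $K_k^\pm=0$.

Let $v=(z^n,0)$ if $\Lambda\subset\Omega$, and $v=(0,z^n)$ if $\Lambda\subset\Omega^c$. Then $v\in\mathcal V^\Omega$. For $k=1,2$, the space $U^m\mathcal L_k$ involves only exponents in $m+\mathbb Ze_1+\mathbb Ze_2$. If $m\in\partial_k\Omega$, this plane meets both $\Omega$ and $\Omega^c$, so it is disjoint from $\Lambda$. Hence $v$ is orthogonal to every summand in (OD), and both (OD) and (M2) fail. A concrete case is $\Omega=\mathbb Z_+^3$ with $v=(0,z_3^{-1})$.

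This example also contradicts [1, Proposition 5.3], which is (2) without the higher-dimensional flats. The proof there interchanges a limit and a sum using monotonicity in $t$ of the upper left block of $K_k(te_k)$. That monotonicity fails here. Dropping the words "add up to" from (M2) would not rescue the printed theorem: the example would then be $\Omega$-minimal and still violate (OD).

**Example B: degenerate sets.** Suppose $\partial_1\Omega=\partial_2\Omega=\emptyset$. Put
$$\zeta=z_1z_2,\qquad p=2+\zeta,\qquad q=\zeta+2\zeta^2,\qquad S=q/p.$$
Then $|S|=1$ on the torus, so $(f,\bar Sf)\mapsto f$ identifies $\mathcal K$ with $L^2$. The space of functions with Fourier support in $\Omega$ reduces multiplication by $S$. Hence $\mathcal V^\Omega=0$, and by (2), condition (M2) holds for every decomposition of $S$.

Take
$$\mathcal P_1=\{1+\zeta,\ z_2^2,\ z_1z_2^2\},\qquad \mathcal P_2=\{z_1(1+\zeta),\ 1,\ z_2\}.$$
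Expansion gives
$$|p|^2-|q|^2=2(1-|\zeta|^2)|1+\zeta|^2+2(1-|\zeta|^4)=2\sum_{k=1}^2(1-|z_k|^2)\sum_{\rho\in\mathcal P_k}|\rho|^2.$$
Put $h_\rho=\sqrt2\,\rho/p$. Let $Q_k=\sum_{\rho\in\mathcal P_k}\langle\,\cdot\,,h_\rho\rangle h_\rho$ for $k=1,2$, and let the other $Q_k$ be zero. Dividing the last identity by $|p|^2$ and polarizing gives (6). So the kernels $K_k=[Q_k]$ satisfy (1).

They also satisfy the support conditions. Each $h_\rho$ is analytic, and
$$\bar Sh_\rho=\sqrt2\,\rho\,\zeta^{-2}/(2+\zeta^{-1})$$
has only exponents $\le-e_k$ when $\rho\in\mathcal P_k$.

The six polynomials in $\mathcal P_1\cup\mathcal P_2$ have distinct highest monomials. The six in $z_1\mathcal P_1\cup z_2\mathcal P_2$ have distinct lowest monomials. Both families are therefore linearly independent. So (M1) holds, and the decomposition is $\Omega$-minimal. However,
$$\langle h_{1+\zeta},h_1\rangle=2\int_{\mathbb T}\frac{1+\zeta}{|2+\zeta|^2}\,\frac{|d\zeta|}{2\pi}=2\Big(\frac13-\frac16\Big)\ne0.$$
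Thus $\mathcal L_1\not\perp\mathcal L_2$, and (CDP) fails. (A matrix example satisfying (M1) without being minimal for $\{\sigma\ge0\}$ is given in [1, Example 6.6].) This proves Theorem 1(c). ∎

## Appendix. Realizations without minimality

The introduction of [1] also highlights its Theorem 7.1, which is proved there by citing earlier work, including [6]. For completeness we give the direct "lurking isometry" argument. It is not used above, and we claim no novelty for it.

Let $\mathcal H=\bigoplus\mathcal H(K_k)$ be the external direct sum. Aronszajn's sum theorem [3] says that addition is a coisometry from $\bigoplus\mathcal H(K_\alpha)$ onto $\mathcal H(\sum K_\alpha)$. By (3), the maps (10) are therefore coisometries onto the same space $\mathcal H(\sum K_k+[P])$. So $V=\Gamma'^*\Gamma$ is unitary from $(\ker\Gamma)^\perp$ onto $(\ker\Gamma')^\perp$.

By (7), $\mathcal H(K_k)\perp\mathcal F$ and $z_k\mathcal H(K_k)\perp\mathcal F_*$ in $\mathcal K$. Hence $\ker\Gamma$ and $\ker\Gamma'$ are the overlapping spaces of the two families in (M1).

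A unitary realization $\mathbf U$ of $S$ on $\bigoplus\mathcal X_k$ is *compatible* with the decomposition if $K_k=H_k(z)H_k(w)^*$ for
$$H_k(z)=\begin{bmatrix}C(I-ZA)^{-1}\\ B^*(I-Z^{-1}A^*)^{-1}Z^{-1}\end{bmatrix}\Big|_{\mathcal X_k}.$$
The four assertions of Theorem 7.1 are the following.

1. *Up to unitary equivalence, every compatible realization extends $V$.* Use $H_k$ to identify $\mathcal X_k$ with $\mathcal H(K_k)\oplus\widetilde{\mathcal H}_k$, where $\widetilde{\mathcal H}_k=\ker H_k$. Extend $\Gamma,\Gamma'$ by zero on $\widetilde{\mathcal H}=\bigoplus\widetilde{\mathcal H}_k$. The realization formula gives the first component of $\Gamma=\Gamma'\mathbf U$. Its adjoint gives the second component of $\Gamma\mathbf U^*=\Gamma'$. Since $\mathbf U$ is unitary, $\mathbf U\Gamma^*=\Gamma'^*$, as required.

2. *The unitary extensions of $V$ are parametrized by unitaries $\widetilde{\mathbf U}:\widetilde{\mathcal H}\oplus\ker\Gamma\to\widetilde{\mathcal H}\oplus\ker\Gamma'$.* Taking orthogonal complements gives $\mathbf U=V\oplus\widetilde{\mathbf U}$. The feedback formula in [1] is this direct sum written out.

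3. *$\widetilde{\mathbf U}$ is closely connected exactly when $\mathbf U$ maps no nonzero subspace $\bigoplus\mathcal N_k$, with $\mathcal N_k\subset\widetilde{\mathcal H}_k$, onto itself.* Close connectedness is this same condition for $\widetilde{\mathbf U}$, and $\widetilde{\mathbf U}=\mathbf U$ on $\widetilde{\mathcal H}$.

4. *Two parameters are unitarily equivalent exactly when their extensions are equivalent by a unitary fixing $\mathcal H$.* This follows from $\mathbf U=V\oplus\widetilde{\mathbf U}$, since the summand $V$ is common to both.
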